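# Bracketing secondary radiation from Dark Matter: guaranteed envelopes for the synchrotron and bremsstrahlung halo functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Secondary radiation from Dark Matter is usually predicted for a few astrophysical benchmarks, whose spread is taken as the uncertainty. We bracket it instead over *all* configurations in which the diffusion tensor, magnetic field, gas and ambient light stay within prescribed local ranges, however inhomogeneous or anisotropic they are. One forward and one adjoint solution enclose both the largest and the smallest possible signal, with an explicit error that is quadratic in the size of the ranges. For uncertain diffusion we identify the extreme tensors and give a test that certifies them as global extrema. Under a monotonicity condition met by factorized models, we also obtain the exact envelope at short diffusion length for any contrast. Homogeneous benchmarks do not bracket the signal: in this last regime, near a cusp, their band is too narrow by a factor of order the angular distance from the cusp divided by the beam radius.

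## 1 Introduction

Electrons and positrons from Dark Matter (DM) annihilation or decay shine as they cool. They emit radio waves by synchrotron radiation, and gamma rays by bremsstrahlung and Inverse Compton scattering (ICS). The signal depends on how they travel and where they lose energy, and neither is well known.

Buch, Cirelli, Giesen and Taoso [1], building on [2], condensed this dependence into *halo functions*. They tabulated them for three homogeneous, isotropic diffusion models (MIN, MED, MAX) and three magnetic fields, chosen to span the uncertainty. The propagation benchmarks have since been updated [3]. The impact of transport on DM signals has been studied by scanning models [4,5], and recent computations resolve the environment in detail [6,7]. Anisotropic diffusion can be treated numerically [8], and two-zone diffusion semi-analytically [9].

All these works evaluate one configuration at a time, and a finite list does not bound the configurations in between. Indeed, [1] already found that the ordering of MIN, MED and MAX changes with position.

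Our purpose is to replace the list by local ranges and to determine the *envelope* of the signal, meaning its supremum and infimum over everything the ranges allow. We obtain:

1. a two-sided enclosure of each edge of the envelope, for all the ingredients varied jointly, eq. (9);
2. the extreme diffusion tensors and a test of global optimality, eq. (13);
3. the envelope over diffusion tensors to first order in the contrast from one benchmark, and through second order from one more model per edge, eqs. (15) and (16);
4. the exact envelope at short diffusion length, for any contrast, eq. (17);
5. a strictly positive floor, suited to setting limits, eq. (19).

We know of no earlier bracket of this kind for secondary radiation. Several of the tools come from other fields. The closest precedent is the adjoint worst-case analysis of elliptic problems by Babuška, Nobile and Tempone [10]. Error bounds from arbitrary trial functions are developed in [11]. Aligning a conductivity tensor with the bisector of the forward and adjoint gradients is a classical *necessary* condition in optimal design [12]. Weighted conservation laws give global bounds in photonic design [13]. Spatial weights in energy estimates are associated with Davies [14], and logarithmic estimates with Nash and with stochastic control [15]. What we add is an enclosure for the diffusion-loss equation that is local in all its coefficients, the sufficient condition (13), and the resulting exact envelopes.

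Sec. 2 defines the configurations, Sec. 3 derives the bounds and applies them to the two signals, and Sec. 4 concludes. Everything is analytic, and we report no numerical computation.

## 2 Astrophysical configurations

### 2.1 Transport and observables

Let $\Omega$ be the bounded diffusive halo and $[E_0,E_1]$ the relevant energy range. The $e^\pm$ density obeys

$$-\nabla\!\cdot K\nabla f-\partial_E(bf)=Q,\qquad f|_{\partial\Omega}=0,\qquad bf|_{E_1}=\varrho . \tag{1}$$

Here $K(\mathbf x,E)$ is a symmetric diffusion tensor and $b(\mathbf x,E)>0$ is the loss rate. For a halo function we set $Q=0$, $E_1=E_s$, and $\varrho=\rho/\rho_\odot$ (decay) or $(\rho/\rho_\odot)^2$ (annihilation). Then $bf/\varrho$ is the function $I$ of [1]. A continuous injection spectrum goes into $Q$.

We write $\langle\,\cdot\,\rangle=\int_\Omega d^3x\int_{E_0}^{E_1}dE\,(\cdot)$. The halo functions of [1], averaged over a beam $\Phi(\hat n)$ of unit integral, are

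$$S=\langle Wf\rangle,\qquad W_{\rm syn}=\frac{2\,\Phi\,\mathcal P_{\rm syn}}{r_\odot s^2},\qquad W_{\rm brem}=\frac{2E_\gamma\,\Phi\,\mathcal P_{\rm brem}}{r_\odot s^2}, \tag{2}$$

where $s$ is the distance from the Sun and $\mathcal P$ is the power emitted by one electron. ICS has the same form. We also need the adjoint solution $p$, which is the signal produced by one electron injected at $(\mathbf x,E)$:

$$-\nabla\!\cdot K\nabla p+b\,\partial_Ep=W,\qquad p|_{\partial\Omega}=0,\qquad p|_{E_0}=0 . \tag{3}$$

### 2.2 Allowed ranges

At each point we allow a set $\mathcal O(\mathbf x)$ of local environments $\omega$. Each $\omega$ specifies $K$, $b$ and $W$ as functions of energy, for instance through values of the magnetic field, gas densities and radiation field taken in given intervals. A configuration is any measurable choice $\omega(\mathbf x)\in\mathcal O(\mathbf x)$, with no relation imposed between neighbouring points. We assume $K$ and $b$ bounded above and away from zero, and $\partial_Eb$ bounded. Solutions are understood in the usual weak sense. We denote by $S^+$ and $S^-$ the supremum and infimum of $S$.

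For diffusion, our closed forms refer to the class of all $K(\mathbf x,E)$ with eigenvalues between two smooth scalar functions,

$$K_-\le K\le K_+,\qquad K_\pm=K_g\,e^{\pm\eta}=\bar K\pm\tilde K . \tag{4}$$

We call $\eta$ the contrast. The range from MIN to MAX at 1 GeV corresponds to $\eta\simeq1.3$.

By the maximum principle, $S$ grows with $\Omega$ at fixed coefficients. An uncertain halo thickness is therefore covered by using the largest halo for the upper bound and the smallest for the lower one.

## 3 Results

### 3.1 A bound for every configuration

Choose trial functions $u$ and $v$, meant to approximate $f$ and $p$. Both vanish on $\partial\Omega$, and $v$ also vanishes at $E_0$. Choose also a comparison tensor $K_1$ and a Lipschitz weight $h(\mathbf x,E)>0$. For a given configuration define $\Delta=K-K_1$ and

$$R_u=Q+\partial_E(bu)+\nabla\!\cdot K_1\nabla u,\qquad R_v=W-b\,\partial_Ev+\nabla\!\cdot K_1\nabla v,$$

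$$m=\tfrac12\,(b\,\partial_Eh-h\,\partial_Eb),\qquad \mu=m-\frac{\nabla h\cdot K\nabla h}{4h}.$$

We require $\mu>0$ for all allowed environments. None of the loss terms in [1] grows faster than $E^2$, so $h\propto E^n$ with $n>2$ always works. Any smooth positive spatial factor can be included by raising $n$.

The difference $\xi=f-u$ satisfies

$$-\nabla\!\cdot K\nabla\xi-\partial_E(b\xi)=R_u+\nabla\!\cdot\Delta\nabla u,\qquad b\xi|_{E_1}=\varrho-bu. \tag{5}$$

First we multiply (5) by $v$ and integrate by parts. Using the definition of $R_v$, this gives

$$S=\int_\Omega\mathcal D\,d^3x+\langle R_v\,\xi-\nabla v\cdot\Delta\nabla\xi\rangle, \tag{6}$$

$$\mathcal D=\int dE\,\big[Wu+vR_u-\nabla v\cdot\Delta\nabla u\big]+\big[v(\varrho-bu)\big]_{E_1}.$$

Next we multiply (5) by $h\xi$. The loss term gives $\langle m\xi^2\rangle-\frac12\int_\Omega[hb\xi^2]_{E_0}^{E_1}$. Dropping its non-negative part at $E_0$,

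$$\langle h\nabla\xi\cdot K\nabla\xi+\xi\nabla h\cdot K\nabla\xi+m\xi^2\rangle\le\langle h\xi R_u-(h\nabla\xi+\xi\nabla h)\cdot\Delta\nabla u\rangle+\int_\Omega\mathcal E\,d^3x, \tag{7}$$

where $\mathcal E=[h(\varrho-bu)^2/2b]_{E_1}$.

For $\sigma=\pm1$, set

$$Z_\sigma=\Delta(\sigma\nabla v+h\nabla u),\qquad r_\sigma=\sigma R_v+hR_u+\frac{\nabla h\cdot\Delta(\sigma\nabla v-h\nabla u)}{2h}.$$

We multiply (6) by $\sigma$ and add the non-negative difference of the two sides of (7). The terms containing $\xi$ are

$$\xi\,(\sigma R_v+hR_u-\nabla h\cdot\Delta\nabla u)-m\xi^2-\nabla\xi\cdot(Z_\sigma+\xi K\nabla h)-h\nabla\xi\cdot K\nabla\xi .$$

Completing the square in $\nabla\xi$ bounds them by $Z_\sigma\cdot K^{-1}Z_\sigma/4h+r_\sigma\xi-\mu\xi^2$. Completing the square in $\xi$ then removes the unknown solution altogether. **Every configuration therefore obeys**

$$\int_\Omega(\mathcal D-\mathcal R_-)\le S\le\int_\Omega(\mathcal D+\mathcal R_+),\qquad \mathcal R_\sigma=\mathcal E+\int dE\left[\frac{Z_\sigma\cdot K^{-1}Z_\sigma}{4h}+\frac{r_\sigma^2}{4\mu}\right]. \tag{8}$$

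No spatial derivative of $K$, $b$ or $W$ appears here. Thus $\mathcal D$ and $\mathcal R_\pm$ depend only on the environment at the point $\mathbf x$, and can be optimized point by point:

$$\boxed{\begin{aligned}\int_\Omega\sup_\omega(\mathcal D-\mathcal R_-)&\le S^+\le\int_\Omega\sup_\omega(\mathcal D+\mathcal R_+),\\ \int_\Omega\inf_\omega(\mathcal D-\mathcal R_-)&\le S^-\le\int_\Omega\inf_\omega(\mathcal D+\mathcal R_+).\end{aligned}} \tag{9}$$

The upper bound on $S^+$ and the lower bound on $S^-$ follow directly from (8). The other two follow by applying (8) to the configuration that makes the optimal choice at each point, or a measurable choice arbitrarily close to it. The trial functions are arbitrary, so the errors of an approximate solution are included through $R_u$ and $R_v$.

The simplest choice is the solution $(u,v)=(f_0,p_0)$ of a benchmark $(K_0,b_0,W_0)$, with $K_1=K_0$ and signal $S_0$. Writing $\delta b=b-b_0$ and $\delta W=W-W_0$, we have

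$$R_u=\partial_E(\delta b\,f_0),\qquad R_v=\delta W-\delta b\,\partial_Ep_0,\qquad \int_\Omega\mathcal D=S_0+\langle R_vf_0-\nabla p_0\cdot\Delta\nabla f_0\rangle. \tag{10}$$

Then $\mathcal R_\pm$ is quadratic in the departures from the benchmark. Each edge of the envelope is fixed to first order, with an explicit error valid for departures of any size.

### 3.2 The extreme diffusion tensors

In Secs. 3.2–3.5 only $K$ varies, within the class (4). The local optimization involves

$$\Gamma_\sigma=\max_K\left[-\sigma\nabla v\cdot\Delta\nabla u+\frac{Z_\sigma\cdot K^{-1}Z_\sigma}{4h}\right].$$

Introduce

$$k=\frac K{K_g},\quad k_1=\frac{K_1}{K_g},\quad \mathbf a=\sqrt{hK_g}\,\nabla u,\quad \mathbf c=\sigma\sqrt{K_g/h}\,\nabla v,\quad \psi=\mathbf c-\mathbf a,\quad j=k_1(\mathbf c+\mathbf a).$$

Expanding the square, the bracket equals

$$\tfrac14\big[\psi\cdot(k-k_1)\psi+j\cdot(k^{-1}-k_1^{-1})j\big].$$

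This is convex in $k$, so its maximum lies at an extreme point $k=\cosh\eta+R\sinh\eta$, with $R$ symmetric and $R^2=1$. There $k^{-1}=\cosh\eta-R\sinh\eta$, and $R$ enters only through $(\psi+j)\cdot R(\psi-j)$. Such an $R$ can map any direction onto any other. Hence

$$4\Gamma_\sigma=\cosh\eta\,(|\psi|^2+|j|^2)+\sinh\eta\,|\psi+j|\,|\psi-j|-\psi\cdot k_1\psi-j\cdot k_1^{-1}j. \tag{11}$$

Let $a,c$ be the lengths of $\mathbf a,\mathbf c$, and $\hat a,\hat c$ their directions. We call $K_1$ *aligned* if $k_1=\cosh\eta+R\sinh\eta$ with $R\hat a=-\hat c$. One can take $K_1$ equal to $K_+$ along $\hat a-\hat c$ and to $K_-$ across it, which is the familiar form of field-aligned diffusion. If $\hat a=\hat c$, one takes $K_1=K_-$.

For an aligned tensor, with $t=\tanh(\eta/2)$, direct substitution gives

$$j+\psi=(1+\cosh\eta)(c-ta)(\hat c-t\hat a),\qquad j-\psi=(1+\cosh\eta)(a-tc)(\hat a-t\hat c). \tag{12}$$

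Since $R(\hat a-t\hat c)=-(\hat c-t\hat a)$, the vector $R(\psi-j)$ points along $\psi+j$ whenever $(c-ta)(a-tc)\ge0$. In that case $K_1$ is itself the maximizer. So, for an aligned $K_1$,

$$\boxed{\Gamma_\sigma=0\quad\text{wherever}\quad\tanh\frac\eta2\le\frac{|\nabla v|}{h\,|\nabla u|}\le\coth\frac\eta2 .} \tag{13}$$

Now let $(u,v)$ solve (1) and (3) for an allowed model $K_1$ with signal $S_1$, and let $h=h(E)$. Then $r_\sigma=\mathcal E=0$, and (8) gives

$$S_1\le S^+\le S_1+\langle\Gamma_+\rangle,\qquad S_1-\langle\Gamma_-\rangle\le S^-\le S_1. \tag{14}$$

A model that is aligned with its own solutions and satisfies the ratio condition in (13) everywhere is therefore a **global** extremum. For any other model, (14) limits how far from extreme it can be.

### 3.3 The envelope around a benchmark

Take the benchmark $K_0=K_g$, so that $k_1=1$, and keep $h=h(E)$. At an extreme point, the bracket defining $\Gamma_\sigma$ equals

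$$\tfrac12(\cosh\eta-1)(a^2+c^2)-\sinh\eta\;\mathbf c\cdot R\,\mathbf a .$$

Maximizing it gives the outer bounds on $S^\pm$. Applying the opposite inequality in (8) to the maximizing tensor gives the inner ones. Together,

$$\boxed{\big|S^\pm-(S_0\pm X)\big|\le Y,} \tag{15}$$

$$X=\big\langle K_0\sinh\eta\;|\nabla f_0|\,|\nabla p_0|\big\rangle,\qquad Y=\tfrac12\big\langle K_0(\cosh\eta-1)\big(h|\nabla f_0|^2+|\nabla p_0|^2/h\big)\big\rangle .$$

This holds at any contrast. At small contrast $X=O(\eta)$ and $Y=O(\eta^2)$.

For constant $\eta$, homogeneous isotropic variations of $K$ have the first-order half-width

$$\eta\int dE\,\Big|\int_\Omega K_0\,\nabla f_0\cdot\nabla p_0\Big| .$$

This matches $X$ to first order only if, at each energy, the two gradients are everywhere parallel or everywhere antiparallel. In all other cases homogeneous benchmarks fail to bracket the signal, already at first order.

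One more model removes the second-order error. Let $\eta$ be constant, and assume that $\nabla f_0$ and $\nabla p_0$ vanish only on a null set. Let $K_1$ be aligned with $(f_0,\sigma p_0)$, and use its solutions in (14). Then

$$\big|S^\sigma-S_1\big|\le\langle\Gamma_\sigma\rangle=o(\eta^2). \tag{16}$$

To prove this, let $\mathbf a,\mathbf c$ refer to $K_1$ and $\mathbf a_0,\mathbf c_0$ to the benchmark. The estimate (7), and its analogue for (3) with weight $1/h$, show that $\mathbf a-\mathbf a_0$ and $\mathbf c-\mathbf c_0$ are $O(\eta)$ in $L^2$.

Put $\theta=|R\hat a+\hat c|$, and define $\theta'$ likewise for a competing extreme point $R'$. Both $|(R'-R)\hat a|$ and $|(R'-R)\hat c|$ are at most $\theta+\theta'$. Therefore

$$\Gamma_\sigma\le\max_{0\le\theta'\le2}\Big[\tfrac12\sinh\eta\;ac\,(\theta^2-\theta'^2)+\tfrac12e^\eta\sinh^2\!\eta\,(a+c)^2(\theta^2+\theta'^2)\Big].$$

Where $e^\eta\sinh\eta\,(a+c)^2\le ac$, this is at most $\sinh\eta\;ac\,\theta^2$. On the remaining set there is an additional term $O(\eta^2)(a+c)^2$. The measure of that set tends to zero and $\mathbf a,\mathbf c$ converge in $L^2$, so this term integrates to $o(\eta^2)$.

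Finally, $R\hat a_0=-\hat c_0$ implies

$$ac\,\theta\le2c\,|\mathbf a-\mathbf a_0|+2a\,|\mathbf c-\mathbf c_0| .$$

Since $\theta$ is bounded and tends to zero in measure, Cauchy–Schwarz gives $\langle ac\,\theta^2\rangle=o(\eta)$. This proves (16).

### 3.4 The envelope at short diffusion length

We now keep the contrast arbitrary and scale $K_\pm$ by a small factor $\varepsilon$. Let $b$, $Q$, $\varrho$ and $W$ be smooth, with the last three vanishing on $\partial\Omega$. As trial functions we take the solutions without diffusion,

$$u=\frac1b\Big(\varrho+\int_E^{E_1}Q\,dE'\Big),\qquad v=\int_{E_0}^E\frac Wb\,dE',\qquad S_{\rm spot}=\langle Wu\rangle .$$

We assume that $\zeta=|\nabla v|/(b|\nabla u|)\in[0,\infty]$ is non-decreasing in $E$ at each $\mathbf x$. Where both gradients vanish, $\zeta$ may be assigned freely.

This assumption holds for every injection spectrum when the source, $b$ and $W$ each factorize into a function of position times a function of energy. In that case $|\nabla v|$ increases with $E$ and $b|\nabla u|$ decreases. Under the assumption,

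$$\boxed{S^\pm=S_{\rm spot}-\langle\bar K\,\nabla u\cdot\nabla v\rangle\pm\langle\tilde K\,|\nabla u|\,|\nabla v|\rangle+o(\varepsilon).} \tag{17}$$

No differential equation has to be solved to evaluate this. The error is that of the supremum itself, so it also covers tensors with structure on the scale of the diffusion length.

We prove the formula for $S^+$; the one for $S^-$ follows by reversing the sign of $v$.

Clip $\zeta$ to $[\delta,1/\delta]$, smooth it by convolution, and add a small multiple of $E$. The result $\zeta_*$ is smooth and has $\partial_E\zeta_*>0$. With $h=b\zeta_*$ we get $m=\frac12b^2\partial_E\zeta_*>0$. Take $K_1=\bar K+\tilde KR_*$, where $R_*$ is a smoothing of the aligned $R$. Since $\|R_*\|\le1$, this tensor is allowed.

For these fixed choices $\mathcal E=0$, while $R_u$, $R_v$, $r_\pm$ and $\mu-m$ are $O(\varepsilon)$, uniformly over the class. Eq. (8) then gives

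$$S^+\le S_{\rm spot}-\langle\nabla v\cdot K_1\nabla u\rangle+\langle\Gamma_+\rangle+O(\varepsilon^2).$$

Applied to $K=K_1$, it shows that the same expression without $\Gamma_+$ is attained up to $O(\varepsilon^2)$.

Subtract $S_{\rm spot}$, divide by $\varepsilon$ and let $\varepsilon\to0$. Then remove the smoothing and the added multiple of $E$, by dominated convergence. The tensor becomes aligned, so that

$$-\nabla v\cdot K_1\nabla u\to-\bar K\,\nabla u\cdot\nabla v+\tilde K\,|\nabla u||\nabla v| .$$

Where $\zeta$ was not clipped, $|\nabla v|=h|\nabla u|$, and $\Gamma_+=0$ by (13). Where it was clipped,

$$h|\nabla u|^2+\frac{|\nabla v|^2}h\le2\delta\Big(b|\nabla u|^2+\frac{|\nabla v|^2}b\Big),$$

so $\Gamma_+/\varepsilon=O(\delta)$ by (11). Letting $\delta\to0$ proves (17).

**Example.** Consider annihilation in an inner NFW cusp, $\varrho\propto|\mathbf x|^{-2}$, with uniform losses, emissivity and $K_\pm$. The cusp is smoothed at its centre and tapered far away. Model the beam as a tube of radius $r_b$ with a narrow smooth edge, passing at a distance $d\gg r_b$ from the centre. Its normalized profile $\varphi$ has $\int|\nabla\varphi|\,d^2x=2/r_b$. Along the axis,

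$$\int\varrho\,ds\propto\frac\pi d,\qquad\int\nabla^2\varrho\,ds\propto\frac\pi{d^3},\qquad\int|\nabla\varrho|\,ds\propto\frac4{d^2},$$

with a common prefactor. Let $\bar\tau$ and $\tilde\tau$ be the emission-weighted averages of $\int_E^{E_s}\bar K\,dE'/b$ and $\int_E^{E_s}\tilde K\,dE'/b$. To leading order in $r_b/d$, eq. (17) gives

$$\frac{S^\pm}{S_{\rm spot}}\simeq1+\frac{\bar\tau}{d^2}\pm\frac{8\,\tilde\tau}{\pi\,r_b\,d}. \tag{18}$$

Homogeneous isotropic models in the same range give only $1+(\bar\tau\pm\tilde\tau)/d^2$. The true band is wider by $8d/(\pi r_b)$, about 25 for a beam of radius $1^\circ$ at $10^\circ$ from the centre. The reason is that a homogeneous medium lets electrons enter on one side of the beam and leave on the other, while a general one can suppress either flow.

### 3.5 A positive floor

At large contrast and long diffusion length, the lower bound in (14) may be negative. For halo functions ($Q=0$) it has a multiplicative counterpart.

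In this subsection we take the boundary, $b$, $W$ and the models to be smooth, with $W\ge0$ and with $\varrho>0$ vanishing linearly at the boundary. Rough tensors $K$ follow by approximation. Let $(u,v)$ solve the model $K_1$, with $E_0$ chosen so that $v>0$ above it. By Hopf's lemma $z=\ln(f/u)$ is bounded, and it vanishes at $E_1$.

Multiply the equation for $f$ by $ve^{-z}$ and the one for $u$ by $v$, integrate and subtract. With $J=u\nabla v-v\nabla u$, this gives

$$0=\langle\nabla v\cdot\Delta\nabla u+\nabla z\cdot KJ-uv\,\nabla z\cdot K\nabla z-buv\,\partial_Ez\rangle .$$

The equations for $u$ and $v$ also imply $Wu=-\nabla\!\cdot K_1J+\partial_E(buv)$. Multiplying this by $z$ and subtracting the previous identity,

$$\langle Wuz\rangle=\langle uv\,\nabla z\cdot K\nabla z-\nabla z\cdot\Delta J-\nabla v\cdot\Delta\nabla u\rangle\ge-\langle\Gamma_-\rangle_{h=v/u},$$

where the last step completes the square in $\nabla z$. Jensen's inequality for the probability density $Wu/S_1$ then yields

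$$\boxed{S^-\ge S_1\exp\!\Big(-\langle\Gamma_-\rangle_{h=v/u}\big/S_1\Big).} \tag{19}$$

No condition on $\mu$ is needed. By (13), this floor is attained if $K_1$ is aligned for $\sigma=-1$ and $|\nabla\ln v|/|\nabla\ln u|$ stays between $t$ and $1/t$. Convolving it with the injection spectrum gives a floor on the intensity.

### 3.6 Synchrotron halo functions

We now let the magnetic field vary too, with $B(\mathbf x)$ in a local interval. For a field $B$ and a benchmark field $B_0$,

$$\delta W=\frac{2\Phi}{r_\odot s^2}\big[\mathcal P_{\rm syn}(B)-\mathcal P_{\rm syn}(B_0)\big],\qquad\delta b=\frac{c\,\sigma_TE^2}{6\pi m_e^2}\,(B^2-B_0^2),$$

where $c$ is now the speed of light. The recipe has three steps:

1. Obtain $f_0$ for the benchmark, for instance from the electron halo functions of [1].
2. Solve the adjoint equation (3) once for the chosen frequency and beam. The result serves for all DM profiles and spectra.
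3. Insert (10) into (9), and optimize over $B$ and $K$ at each point.

For a single custom field, [1] suggests folding the benchmark electrons with the new emissivity, and notes that this is not self-consistent. That shortcut is the term $\langle\delta W f_0\rangle$ in (10). The term $-\langle\delta b\,f_0\,\partial_Ep_0\rangle$ restores the change in cooling, and (8) bounds everything that is left.

The integrals are finite under mild conditions. If only $K$ varies, finite beams are allowed. So are the $s^{-2}$ weight and, for bounded continuous spectra, the NFW cusp, by Hardy's inequality. Line injection requires $\varrho\in L^2$. If $b$ and $W$ vary too, $R_u$ and $R_v$ must be square integrable. For a smooth benchmark it suffices to smooth the cusp, taper the profile at the boundary, and hold the environment fixed in a small ball around the Sun.

### 3.7 Bremsstrahlung halo functions

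The gas enters linearly. For a change $\delta n$ in the density of one species, write $\delta W=w\,\delta n$ and $\delta b=\beta\,\delta n$, with $\beta$ including ionization and Coulomb losses. Eq. (10) gives the first-order response $\int_\Omega G\,\delta n$, where

$$G(\mathbf x)=\int dE\,f_0\,\big(w-\beta\,\partial_Ep_0\big).$$

At fixed $K=K_0$ and $h=h(E)$, the remainder is

$$\mathcal R_\sigma=\delta n^2\left\{\int dE\,\frac{\big[\sigma(w-\beta\,\partial_Ep_0)+h\,\partial_E(\beta f_0)\big]^2}{4m}+\Big[\frac{h\beta^2f_0^2}{2b}\Big]_{E_1}\right\}.$$

To first order, the brightest configuration has the most gas where $G>0$ and the least where $G<0$. Gas outside the beam has $w=0$ and acts only through cooling. A uniform rescaling of the gas map, as offered in [1], gives the half-width $|\int G\,\delta n|$. The envelope has half-width $\int|G|\,\delta n$, where $\pm\delta n$ is the allowed range. Joint variations with $K$ and $B$ are covered by (9).

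## 4 Conclusions

We have extended the halo functions for secondary radiation from a finite set of benchmarks to a continuum of configurations. Eq. (9) encloses the largest and smallest signal allowed by local ranges for diffusion, magnetic field, gas and ambient light. For uncertain diffusion, the envelope is determined through second order in the contrast by (16), at any contrast for short diffusion lengths by (17), and exactly whenever the test (13) is passed. Eq. (19) supplies a positive floor.

Outside these regimes the bounds remain valid, but we have not shown that they are attained, and they may be wide. As in [1], losses are continuous, and convection and reacceleration are omitted. Tabulating the envelopes for the Milky Way, and turning them into limits on DM, is left to future work.

## References

[1] J. Buch, M. Cirelli, G. Giesen, M. Taoso, arXiv:1505.01049.

[2] M. Cirelli et al., JCAP 03 (2011) 051, arXiv:1012.4515.

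[3] Y. Génolini et al., arXiv:2103.04108.

[4] T. Linden, S. Profumo, B. Anderson, arXiv:1004.3998.

[5] P. De la Torre Luque, S. Balaji, J. Koechler, arXiv:2311.04979.

[6] R. Shinde, J. Djuvsland, D. Depaoli, J. Hinton, arXiv:2601.01397.

[7] J. Reynoso-Cordova, C. Gibson, S. Profumo, arXiv:2606.07446.

[8] S. S. Cerri, D. Gaggero, A. Vittino, C. Evoli, D. Grasso, arXiv:1707.07694.

[9] F. Li, W. Liu, Y. Shao, Y. Guo, arXiv:2611.05808; Y. Bao, J.-S. Wang, H. Zhou, arXiv:2606.26597.

[10] I. Babuška, F. Nobile, R. Tempone, Numer. Math. 101 (2005) 185.

[11] S. Repin, *A Posteriori Estimates for Partial Differential Equations*, de Gruyter (2008).

[12] G. Allaire, *Shape Optimization by the Homogenization Method*, Springer (2002), and the work of Lurie, Murat, Raitums and Tartar cited there.

[13] G. Angeris, J. Vučković, S. Boyd, ACS Photonics 6 (2019) 1232; Z. Kuang, O. D. Miller, Phys. Rev. Lett. 125 (2020) 263607.

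[14] E. B. Davies, Amer. J. Math. 109 (1987) 319.

[15] J. Nash, Amer. J. Math. 80 (1958) 931; Y. Chen, T. Georgiou, M. Pavon, arXiv:1412.4430.
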